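\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\g{\mathfrak g}
\def\C{\mathbb C}
\def\tr{\operatorname{tr}}
\newcommand{\head}[1]{\vspace{0.2cm}\noindent{\bf #1}}
\newcommand{\done}{\hfill $\bullet$}

\begin{document}

\begin{center}
{\Large \bf On Reflection Equation and Complete Integrability of
Moduli Spaces of Orthogonal and Symplectic Flat Connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\noindent
{\bf Abstract.} Explicit polynomial Liouville integrable systems are constructed on the
moduli spaces of flat $Spin(N)$ and $Sp(N)$ connections on surfaces. They are classical
limits of commutative families in the Kauffman skein algebra, which come from a rational
solution of the reflection equation. For generic $q$ the quantum Hamiltonians are shown to
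separate tensor product multiplicities of $U_q(so_N)$ and $U_q(sp_N)$, up to a possible
twofold degeneracy in one case of type $D$.

\section*{Introduction}

The moduli space of flat $G$-connections on an oriented surface carries the Atiyah--Bott
Poisson structure \cite{AB}. Goldman \cite{Go} proved that class functions of the
holonomies along disjoint curves are in involution. For $G=SU(2)$ the curves of a pants
decomposition give a completely integrable system \cite{Go}, \cite{JW}. For a simple group
of rank $r>1$ they do not, since
$$
d=\tfrac12(\dim G-3r)
$$
Hamiltonians are missing on each pair of pants. The problem is to find them among
polynomials in Wilson loops and to quantize them so that they still commute. After
quantization a pair of pants is represented by a space of tensor product multiplicities of
$U_q(\g)$, and one wants the Hamiltonians to label a basis of this space.

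\medskip
For $SL(N)$, additional Hamiltonians go back to Fock and Rosly \cite{FR} and to Alekseev
\cite{Al}. They are reviewed in \cite{Au}, and a family of the required size is described
by pants networks in \cite{CGT}. Alekseev's quantum construction uses the matrix
$L^++xL^-$, that is, the evaluation homomorphism, which is specific to type $A$. He
indicates an extension to other groups without details, observes that his family is in
general too small, and lists completeness as an open question. For arbitrary simple $G$,
Arthamonov and Reshetikhin \cite{AR} proved that the Goldman functions are
superintegrable, which does not supply further commuting Hamiltonians. We know of no
complete polynomial family outside type $A$, classical or quantum.

\medskip
In this paper the problem is solved for the series $B$, $C$ and $D$. The evaluation
homomorphism is replaced by the observation of Isaev and Ogievetsky \cite{IO} that a
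fractional linear function of the affine Birman--Murakami--Wenzl (BMW) generator solves
the reflection equation. We attach one copy of this solution to each of two holes of a pair
of pants. The fused transfer matrices form a commutative family in the Kauffman skein
algebra (Proposition 3). Up to boundary Wilson loops, its classical limit is generated by
the coefficients of
$$
\det\big(\alpha\,AB+\beta\,(A-B)+\gamma\big)\;,
$$
where $A$, $B$, $AB$ are the boundary holonomies. We prove that these functions complete
the Goldman functions to a Liouville integrable system, for every pants decomposition of
every surface (Proposition 6). Exceptional groups are not treated.

\smallskip
The last Section relates the quantum family to the Gaudin model and establishes the
simplicity of its spectrum (Proposition 8).

\section{Fused solutions of the reflection equation \\ for the BMW algebra}

Let $\mathbb F\supset\C$ be a field and $q,\nu\in\mathbb F\setminus\{0\}$. Put
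$$
\lambda=q-q^{-1}\;,\qquad \rho=-q/\nu\;,\qquad \bar u=\rho/u\;.
$$
We assume that $q$ is not a root of unity and that $\rho\ne q^{2k}$ for all $k\ge0$.

Let $\Pi$ be a disc with a left and a right hole. Consider framed unoriented tangles in
$\Pi\times[0,1]$ whose ends lie over the segment between the holes. In diagrams the holes
are two vertical poles, and the blackboard framing is used. Denote by $\sigma$ the crossing
of two neighbouring strands and by $\kappa$ the cup-cap. We impose the Kauffman relations
\be\label{skein}
\sigma-\sigma^{-1}=\lambda(1-\kappa)\;,\quad \mbox{curl}=\nu^{\pm1}\;,\quad
\mbox{trivial loop}=1+(\nu^{-1}-\nu)/\lambda\;,
\ee
with the convention $\sigma\kappa=\kappa\sigma=\nu\kappa$. Tangles are multiplied by
stacking. On $m$ strands the elements $\sigma_i,\kappa_i$ satisfy the relations of the
algebra $BMW_m$.

Let $y$ be $\nu^{-1}$ times the positive full twist of the first strand with the left
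pole, and let $y_2=\sigma_1y\sigma_1$. The product $\nu^2yy_2$ is the full twist of the
pole and two strands. Hence
\be\label{aff}
[y,y_2]=0\;,\qquad [yy_2,\sigma_1]=0\;,\qquad yy_2\,\kappa_1=\kappa_1\;.
\ee

We normalize the baxterized element as
\be\label{R}
R(x)=\sigma+\frac{\lambda x}{1-x}+\frac{\lambda x}{x-\rho}\,\kappa\;.
\ee
It satisfies the Yang--Baxter equation \cite{Jo}, \cite{IO},
\be\label{ybe}
R_i(x)R_{i+1}(xz)R_i(z)=R_{i+1}(z)R_i(xz)R_{i+1}(x)\;.
\ee
From (\ref{skein}) one gets $R(0)=\sigma$, $R(\infty)=\sigma^{-1}$ and
\be\label{unit}
R(x)R(1/x)=\phi(x):=1-\frac{\lambda^2x}{(1-x)^2}\;,\qquad
R(x)\kappa=\frac{(q-x/q)(1-\rho x)}{(1-x)(x-\rho)}\,\kappa\;.
\ee
A {\it quarter turn} of a diagram in its plane exchanges $1\leftrightarrow\kappa$ and
$\sigma\leftrightarrow\sigma^{-1}$, so it takes $R(x)$ to $R(\rho/x)$. The {\it flip} is
the rotation through $\pi$ about the vertical axis between the poles. It exchanges the
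poles, preserves products and fixes $R(x)$. We denote it by a tilde.

Let $u,v$ be formal variables. A {\it label} is a monomial $cu^{\pm1}$ or $cv^{\pm1}$ with
$c\in\mathbb F\setminus\{0\}$. We work with power series in $u,v$ and allow division by
non-zero elements of $\mathbb F[u,v]$, which are not zero divisors. For any label $a$, the
element $y-\bar a$ is inverted by a geometric series in $y$ or in $y^{-1}$, and we put
\be\label{K}
K(a)=\frac{y-a}{y-\bar a}\;.
\ee
The next statement is Proposition 2 of \cite{IO} in our normalization. The computation is
omitted there, so we supply a proof.

\head{Proposition 1.} {\it With $R=R_1$,
\be\label{re}
R(u/v)\,K(u)\,R(uv/\rho)\,K(v)=K(v)\,R(uv/\rho)\,K(u)\,R(u/v)\;.
\ee
The same holds for any two labels for which the factors are defined.}

\head{Proof.} Let $u$ stand for any label and regard $v$ as an independent variable. Put
$$
F(v)=(y-\bar v)\,R(u/v)\,K(u)\,R(u/\bar v)\,(y-v)\;.
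$$
Multiplied by $y-\bar v$ on the left and on the right, (\ref{re}) becomes $F(v)=F(\bar v)$.
The difference $F(v)-F(\bar v)$ is rational in $v$ and odd under $v\mapsto\bar v$, so it
vanishes if it has no poles. By oddness it suffices to examine the simple poles
$v=\infty$, $u$, $u/\rho$.

At $v=\infty$ the residue is proportional to
$y\sigma K(u)\sigma^{-1}-\sigma^{-1}K(u)\sigma y$, which is zero because $[y_2,K(u)]=0$.
At $v=u$ both terms have the residue $\lambda u\,(y-u)R(u^2/\rho)(y-u)$.

Let $v=u/\rho$. The residue is proportional to
\be\label{res}
(y-\bar v)\,\kappa K(u)R(v^2)\,(y-v)-(y-v)\,R(v^2)K(u)\kappa\,(y-\bar v)\;.
\ee
Here $K(u)=1+(v^{-1}-\rho v)g$ with $g=(y-v^{-1})^{-1}$. By (\ref{skein}),
$$
(y_2-v^{-1})\sigma=\sigma(y-v^{-1})+\lambda y_2(1-\kappa)\;.
$$
Multiply by $-vy$ on the left and by $g\kappa$ on the right. Using (\ref{aff}) we obtain
$(y-v)\sigma g\kappa=-v\nu y\kappa-\lambda v(g\kappa-\kappa g\kappa)$, and therefore
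$$
(y-v)R(v^2)g\kappa=\Big(\frac{\lambda v^2}{1-v^2}-v\nu y\Big)\kappa
+\frac{\lambda v^2}{v^2-\rho}\,(y-\bar v)\,\kappa g\kappa\;.
$$
Thus the coefficient of $\kappa$ in $(y-v)R(v^2)K(u)\kappa$ is
$$
\frac{(q-v^2/q)(1-\rho v^2)}{(1-v^2)(v^2-\rho)}\,(y-v)
+\frac{1-\rho v^2}{v}\Big(\frac{\lambda v^2}{1-v^2}-v\nu y\Big)\;.
$$
It is linear in $y$ and vanishes at $y=\bar v$, since $\nu\rho=-q$. Consequently
$(y-v)R(v^2)K(u)\kappa=(y-\bar v)\Gamma$, where $\Gamma$ is a scalar combination of
$\kappa$ and $\kappa g\kappa$. All relations used remain true when read backwards, so
also $\kappa K(u)R(v^2)(y-v)=\Gamma(y-\bar v)$. Hence (\ref{res}) is zero. \done

\medskip
We now apply the fusion procedure of \cite{Ch}, \cite{MN}. The Weyl group $W_m$ of type
$B_m$ acts on sequences ${\bf u}=(u_1,\dots,u_m)$ of labels: $s_0$ replaces $u_1$ by
$\bar u_1$, and $s_i$ exchanges $u_i$ and $u_{i+1}$. Read a reduced word for $w\in W_m$
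from right to left. Replace $s_0$ by $K(u_1)$ and $s_i$ by $R_i(u_{i+1}/u_i)$, using the
current labels at each step. By (\ref{ybe}) and (\ref{re}) the product $T_w({\bf u})$ does
not depend on the reduced word. In terms of the initial labels, the arguments of $R$ are
among $u_j/u_i$ and $u_iu_j/\rho$ with $i<j$.

From now on ${\bf u}=(q^{1-m}u,q^{3-m}u,\dots,q^{m-1}u)$ is the {\it string} with centre
$u$, and ${\bf u}^{\rm op}$ is the reversed sequence. Let $w_0$ be the longest element of
$S_m$, and let $\chi$ be the character $\sigma_i\mapsto-q^{-1}$, $\kappa_i\mapsto0$ of
$BMW_m$. One checks that $\sigma$ and $\kappa$ act on $R(q^2)$ by $\chi$ from both sides.
A reduced word for $w_0$ can begin, or end, with any $s_i$, and the corresponding factor
is $R_i(q^2)$. Also $\chi(R(q^{2k}))=-[k+1]/[k]\neq0$, where $[k]=(q^k-q^{-k})/\lambda$.
Therefore
\be\label{E}
E_m=T_{w_0}({\bf u})/\chi\big(T_{w_0}({\bf u})\big)
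\ee
satisfies $\chi(E_m)=1$ and $ZE_m=E_mZ=\chi(Z)E_m$ for all $Z\in BMW_m$. These properties
determine $E_m$. So it is an idempotent, invariant under the flip and under the half turn
in the plane.

Let $\omega_m\in W_m$ send $(u_1,\dots,u_m)$ to $(\bar u_m,\dots,\bar u_1)$. It takes the
string with centre $u$ to the string with centre $\bar u$. Let $\pi_{mn}$ exchange the
first $m$ and the last $n$ entries of a sequence, and let ${\bf v}$ be the string of length
$n$ with centre $v$. Define
\be\label{fused}
K_m(u)=E_m\,T_{\omega_m}({\bf u})\;,\qquad
R_{mn}(v/u)=(E_n\otimes E_m)\,T_{\pi_{mn}}({\bf u},{\bf v})\;.
\ee

\head{Proposition 2.} {\it {\rm (a)} The elements (\ref{fused}) satisfy
\be\label{fre}
R_{mn}\Big(\frac uv\Big)K_m(u)\,R_{nm}\Big(\frac{uv}\rho\Big)K_n(v)=
K_n(v)\,R_{mn}\Big(\frac{uv}\rho\Big)K_m(u)\,R_{nm}\Big(\frac uv\Big)\,.
\ee
{\rm (b)} $R_{nm}(1/x)R_{mn}(x)=\phi_{mn}(x)\,E_m\otimes E_n$, where
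$\phi_{mn}(x)=\phi_{nm}(x)=\phi_{mn}(1/x)$ is a non-zero rational function.

\noindent
{\rm (c)} A quarter turn takes $R_{mn}(x)$ to $R_{nm}(\rho/x)$. The flip takes it to
$R_{nm}(x)$.}

\head{Proof.} Lengths add on both sides of $w_0\omega_m=\omega_mw_0$ and of
$(1\times w_0)\pi_{mn}=\pi_{mn}(w_0\times1)$. Hence
$$
E_mT_{\omega_m}({\bf u})=T_{\omega_m}({\bf u}^{\rm op})E_m\;,\quad
(1\otimes E_m)T_{\pi_{mn}}({\bf u},{\bf v})=
T_{\pi_{mn}}({\bf u}^{\rm op},{\bf v})(E_m\otimes1)\;.
$$
The second identity holds for any sequence in place of ${\bf v}$, and there is a similar
one for $E_n$. So the elements (\ref{fused}) absorb the idempotents on the right as well.
With idempotents on both sides, they do not change when a string is reversed.

(a) In $W_{m+n}$ we have
$\pi_{mn}\omega_m\pi_{nm}\omega_n=\omega_n\pi_{mn}\omega_m\pi_{nm}$. This element is the
product of the longest elements of $W_{m+n}$ and $S_n\times S_m$. Its length is
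$$
(m+n)^2-\binom m2-\binom n2=2mn+\binom{m+1}2+\binom{n+1}2\;,
$$
so lengths add on both sides. Write the resulting identity for the elements $T$ with
initial labels $({\bf v},{\bf u})$, and multiply it on the left by $E_n\otimes E_m$. This
gives (\ref{fre}).

(b) Apply (\ref{unit}) $mn$ times. One gets $\phi_{mn}(v/u)=\prod_{i,j}\phi(v_j/u_i)$.

(c) The diagram of $R_{mn}(v/u)$ is a rectangular grid with idempotents at its four ends
and with $R(v_j/u_i)$ at the crossings. After either operation the bundle of $n$ strands
enters from the lower left. After a quarter turn the crossings carry $R(\rho u_i/v_j)$,
which corresponds to the labels $v_j$ and $\rho u_i$. After the flip they carry
$R(v_j/u_i)$, which corresponds to the labels $1/v_j$ and $1/u_i$. In both cases each
bundle is labelled by a string or a reversed string. \done

\section{Commutative families for the skein algebra}

For a compact oriented surface $\Sigma$, let $Sk(\Sigma)$ be the algebra of framed links
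in $\Sigma\times[0,1]$ modulo (\ref{skein}); see \cite{Tu}. Let $F$ and $F'$ be $m$-strand
tangles over the left and the right half of $\Pi$. Place them side by side, join their
lower ends by $m$ nested cups and their upper ends by $m$ nested caps. This gives an
element $\langle F,F'\rangle\in Sk(\Pi)$. If $Z\in BMW_m$ and $Z^\vee$ is its half turn,
sliding along the caps or cups gives
\be\label{slide}
\langle F,ZF'\rangle=\langle Z^\vee F,F'\rangle\;,\qquad
\langle F,F'Z\rangle=\langle FZ^\vee,F'\rangle\;.
\ee
Put $u^*=-\rho^2/u$ and
\be\label{t}
t_m(u)=\big\langle K_m(u),\,\widetilde K_m(u^*)\big\rangle\;,\qquad t_0(u)=1\;.
\ee
Since $K(cu)=O(u)$, $K(c/u)=O(u^{-1})$ and $R(cu^{\pm2})=O(1)$, we have
$t_m(u)\in Sk(\Pi)[[u]]$. The following argument is Sklyanin's \cite{Sk}, in the
diagrammatic form of \cite{BPO}.

\head{Proposition 3.} {\it For all $m,n$ one has $[t_m(u),t_n(v)]=0$.}

\head{Proof.} Let $w=uv/\rho$ and $w^*=u^*v^*/\rho$, so that $ww^*=\rho^2$. Put
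$$
\begin{array}{ll}
F_1=K_m(u)R_{nm}(w)K_n(v)\;,&
F_1'=\widetilde K_m(u^*)R_{mn}(w^*)\widetilde K_n(v^*)\;,\\[0.15cm]
F_2=K_n(v)R_{mn}(w)K_m(u)\;,&
F_2'=\widetilde K_n(v^*)R_{nm}(w^*)\widetilde K_m(u^*)\;.
\end{array}
$$
Equation (\ref{fre}), and its flip with $u,v$ replaced by $u^*,v^*$, read
$$
R_{mn}(u/v)F_1=F_2R_{nm}(u/v)\;,\qquad R_{nm}(v/u)F_1'=F_2'R_{mn}(v/u)\;.
$$
Pair these two identities. By Proposition 2(c), $R_{mn}(x)^\vee=R_{mn}(x)$. Hence
(\ref{slide}) and Proposition 2(b) produce the factor $\phi_{mn}(u/v)$ on both sides.
Cancelling it gives $\langle F_1,F_1'\rangle=\langle F_2,F_2'\rangle$.

In $\langle F_1,F_1'\rangle$ the boxes $R_{nm}(w)$ and $R_{mn}(w^*)$ stand side by side.
Their inner lower ends are joined by $m$ cups and their inner upper ends by $n$ caps. Read
horizontally, they form the product of two fused $R$-elements with arguments $\rho/w$ and
$\rho/w^*=w/\rho$. By Proposition 2(b) this product is $\phi_{mn}(\rho/w)$ times two
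horizontal bundles, of $n$ strands below and $m$ strands above. The link then splits into
two layers:
$$
\langle F_1,F_1'\rangle=\phi_{mn}(\rho/w)\,t_m(u)\,t_n(v)\;.
$$
In the same way $\langle F_2,F_2'\rangle=\phi_{mn}(\rho/w)\,t_n(v)\,t_m(u)$. \done

\medskip
The links $\langle y^k,1\rangle$ and $\langle1,\tilde y^k\rangle$ lie in collars of the
boundary and are central in $Sk(\Pi)$. Together with the coefficients of all $t_m(u)$ they
will be called the {\it quantum Hamiltonians} of $\Pi$. Suppose that $\Sigma$ is cut into
pairs of pants, each identified with $\Pi$. Links in different pants are disjoint, so the
quantum Hamiltonians of all the pants generate a commutative subalgebra of $Sk(\Sigma)$.

\section{Integrable systems on moduli spaces \\ of flat connections}

Let $\g=so_N$ with $N\ge5$ and $\epsilon=1$, or $\g=sp_N$ with even $N\ge4$ and
$\epsilon=-1$. (For smaller $N$ the Goldman functions suffice.) Let $G$ be the simply
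connected complex group with Lie algebra $\g$, and let $r$ be its rank. All matrix
operations refer to the vector representation $V=\C^N$.

Take $\mathbb F=\C(q)$ and $\nu=q^{1-\epsilon N}$, so that $\rho=-q^{\epsilon N}$. The
factors $R(q^{2k})$ in (\ref{E}) are regular at $q=1$, with value $\sigma-1/k$. Thus the
quantum Hamiltonians are given as combinations of links with coefficients regular at
$q=1$. The {\it classical limit} of such a combination is obtained by putting $q=1$ and
replacing each component of a link by $\epsilon$ times the trace of its holonomy.

Let $A$ and $B$ be the holonomies along $y$ and $\tilde y$. These loops have the same
orientation, so $AB$ is the holonomy along the outer boundary of $\Pi$. Put
\be\label{D}
D(\alpha,\beta,\gamma)=\det\big(\alpha\,AB+\beta\,(A-B)+\gamma\big)\;.
\ee
Let ${\cal H}(\Pi)$ be the algebra generated by the coefficients of $D$ and by all
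$\tr A^k$, $\tr B^k$.

\head{Proposition 4.} {\it The classical limits of the quantum Hamiltonians generate
${\cal H}(\Pi)$. More precisely,
\be\label{cl}
\sum_{m\ge0}t^{cl}_m(u)\,w^m=\det\big(1+wL(u)\big)^{\epsilon}\;,\qquad
L(u)=\frac{A-u}{1+uA}\cdot\frac{B+u}{1-uB}\;.
\ee}

\head{Proof.} At $q=1$ we have $\rho=-1$ and $u^*=-1/u$, the element $E_m$ is the
antisymmetrizer of $S_m$, and $R(cu^{\pm2})=\sigma$. Hence $K_m(u)$ becomes
$(-1)^{m(m-1)/2}E_m$ times one factor $K(u)$ on each strand. The same holds on the right,
and the signs cancel. A component of the link goes up on the left and down on the right.
In each such passage it collects
$$
\frac{A-u}{A+u^{-1}}\cdot\frac{B^{-1}+u^{-1}}{B^{-1}-u}=L(u)\;.
$$
So a cycle of length $k$ in a permutation from $E_m$ contributes $\epsilon\tr L(u)^k$, and
summation gives (\ref{cl}). Further,
$$
\det(1+uA)\,\det\big(1+wL(u)\big)\,\det(1-uB)=D(w-u^2,\;u+uw,\;1-u^2w)\;.
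$$
The map $(u,w)\mapsto(w-u^2:u+uw:1-u^2w)$ to $\mathbb P^2$ is a local isomorphism at the
origin. Therefore the coefficients of the right hand side span the same space as those of
$D$. \done

\head{Proposition 5.} {\it The algebra ${\cal H}(\Pi)$ is Poisson commutative.}

\head{Proof.} The bracket on the moduli space of $\Pi$ is induced by the fusion of two
copies of the quasi-Poisson bivector $\frac12\sum_ae_a^R\wedge e_a^L$ on the group
\cite{AKM}. Here $e_a$ is an orthonormal basis for the trace form. The fusion term is the
wedge product of the conjugation vector fields of $A$ and $B$, and it vanishes on invariant
functions.

First let $A,B$ range over $GL(N)$, and write $df=\tr(f_A\,dA+f_B\,dB)$. Up to a constant,
the bracket of invariant functions is the value at $x=0$ of
$$
\{f,g\}_x=\tr\big(U^2[f_A,g_A]+W^2[f_B,g_B]\big)\;,\qquad U=A-x\;,\quad W=B+x\;.
$$
This is an affine function of $x$, because commutators are traceless. Let $f=\tr(UW)^k$.
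Then $Uf_A+f_AU=Wf_B+f_BW=:S$. For every invariant $g$,
$$
\{f,g\}_x=-\tr\Big(S\big([A,g_A]+[B,g_B]\big)\Big)=0\;.
$$
If $g$ is a function of the same kind with a parameter $x'\ne x$, the affine function has
two zeros, so $\{f,g\}_0=0$. Since $\det(UW+w)=D(1,x,w-x^2)$, the coefficients of $D$
commute on $GL(N)^2$.

Let $\theta(A)=(A^t)^{-1}$, where $t$ is the adjoint for the bilinear form on $V$. Using
$\det(UW+w)=\det(WU+w)$ we find
\be\label{theta}
D(\alpha,\beta,\gamma)\circ\theta=\det(AB)^{-1}\,D(\gamma,-\beta,\alpha)\;.
\ee
So the Poisson commutative algebra generated by $\det(AB)^{-1}$ and the coefficients of
$D$ is $\theta$-stable. An element $f$ of it has the same restriction to $G^2$ as
$\frac12(f+f\circ\theta)$. At points of $G^2$, the left and right gradients of a
$\theta$-invariant function lie in $\g$. For such functions the brackets computed in
$GL(N)$ and in $G$ therefore agree. Finally, $\tr A^k$ and $\tr B^k$ are Casimir
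functions. \done

\head{Remark 1.} For $GL(N)$, the product $(A-x)(B+x)$ is Alekseev's transfer matrix
\cite{Al} with two opposite shifts, and the first half of the proof is the argument shift
method \cite{MF}. It is the symmetry (\ref{theta}) of this choice of shifts that permits
the restriction to $G$.

\medskip
We identify $\g$ with $\g^*$ by the trace form. Take the basic invariants
$p_j(X)=\tr X^{2j}$, $1\le j\le r$, with $p_r$ replaced by the Pfaffian for $\g=so_{2r}$.
For $X,Y\in\g$ write
$$
p_j(X+zY)=\sum_lp_{jl}\,z^l\;,\qquad \tr(X+zY)^k=\sum_l\tau_{kl}\,z^l\;.
$$
The number of the $p_{jl}$ is $\sum_j(\deg p_j+1)=3r+d$. We use the following known fact
\cite{Bo}, \cite{PY}.

\smallskip\noindent
$(*)$ {\it If all non-trivial linear combinations of $X$ and $Y$ are regular elements of
$\g$, then the differentials of the $p_{jl}$ at $(X,Y)$ are linearly independent.}

\smallskip\noindent
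(The cited papers treat the $Y$-differentials with $l\ge1$. For $p_{j0}=p_j(X)$ this is
Kostant's regularity criterion.)

The matrices $(A-1)(B+1)$ and $(A+1)(B-1)$ are linear combinations of $AB$, $A-B$ and $1$.
Hence ${\cal H}(\Pi)$ contains the functions $H_{kl}$ defined by
\be\label{Hkl}
\sum_lH_{kl}\,z^l=2^{-k}\tr\big((A-1)(B+1)+z\,(A+1)(B-1)\big)^k\;.
\ee
If $A=1+X+\dots$ and $B=1+Y+\dots$, then
\be\label{lead}
H_{kl}=\tau_{kl}(X,Y)+\mbox{terms of degree greater than }k\;.
\ee

Let $\Sigma$ be connected, of genus $g$, with $b\ge0$ boundary circles, and let
$e=2g-2+b>0$. The variety ${\cal M}={\rm Hom}(\pi_1\Sigma,G)/\!/G$ is irreducible (for
$b=0$ see \cite{Li}) of dimension $e\dim G$. Its generic symplectic leaves have
codimension $br$. A Liouville integrable system on ${\cal M}$ therefore consists of
$\frac12(e\dim G+br)$ independent commuting functions. Fix any decomposition of $\Sigma$
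into pairs of pants, and let ${\cal H}(\Sigma)$ be generated by the algebras
${\cal H}(\Pi)$ of its $e$ pieces.

\head{Proposition 6.} {\it The algebra ${\cal H}(\Sigma)$ is Poisson commutative and
contains $\frac12(e\dim G+br)$ algebraically independent functions. Thus it defines a
Liouville integrable system on ${\cal M}$.}

\head{Proof.} Goldman's formula \cite{Go} expresses the bracket of two Wilson loops as a
sum over their intersection points. So functions from different pants commute, and within
one pair of pants Proposition 5 applies.

All non-zero elements of a principal subalgebra $sl_2\subset\g$ are regular. Let $\xi$ be
its semisimple generator; it is conjugate to $-\xi$. Choose $X_0,Y_0\in sl_2$ such that
$X_0$, $Y_0$ and $X_0+Y_0$ are conjugate to $\xi$. They are linearly independent, so by
$(*)$ the map $(p_{jl})$ is a submersion at $(X_0,Y_0)$.

For $\g=so_{2r}$ we move this point slightly, keeping the three conjugacy classes fixed,
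so that $p_r(X_0+zY_0)$ is a non-zero polynomial. This is possible because the classes
impose only three linear conditions on its $r+1\ge4$ coefficients. The differentials of
the coefficients of $p_r(X+zY)^2$ then span the same space as the $dp_{rl}$.

Hence in all cases the $d\tau_{kl}$ span the same space as the $dp_{jl}$ at $(X_0,Y_0)$.
The functions $p_j(X)$, $p_j(Y)$, $p_j(X+Y)$ are $3r$ independent linear forms in the
$p_{jl}$. Choose $d$ pairs $(k,l)$ such that the corresponding $d\tau_{kl}$ complete their
differentials to a basis of this space. Consider the map with $d+3r$ components
$$
(X,Y)\mapsto\Big(\delta^{-k}H_{kl}(e^{\delta X},e^{\delta Y}),\;p_j(X),\;p_j(Y),\;
p_j\big(\delta^{-1}\log(e^{\delta X}e^{\delta Y})\big)\Big)\;.
$$
By (\ref{lead}) it is analytic at $\delta=0$, where it is a submersion at $(X_0,Y_0)$. Fix
a small $\delta\neq0$. By the implicit function theorem, the image of the map still
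contains a neighbourhood of the value taken at $\delta=0$, $(X,Y)=(X_0,Y_0)$.

Let $c$ be the class of $e^{\delta\xi}$. It is regular semisimple and equal to its
inverse. We have shown that the three boundary classes of a flat connection on $\Pi$ can
be prescribed arbitrarily near $c$. At the same time the $d$ chosen functions $H_{kl}$ can
be prescribed in a fixed open set.

Now assign a class near $c$ to each of the $3g-3+2b$ cutting and boundary curves, oriented
arbitrarily. Assign values of the chosen $H_{kl}$ to each pair of pants. Connections with
these data exist on all the pants, including those in which two boundary circles come from
the same curve. They glue to a flat connection on $\Sigma$. The traces of the first $r$
powers of a holonomy are algebraically independent class functions, and for our curves
they belong to ${\cal H}(\Sigma)$. This gives
$$
ed+(3g-3+2b)\,r=\tfrac12(e\dim G+br)
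$$
independent functions. \done

\head{Remark 2.} The generators of ${\cal H}(\Sigma)$ are real on connections with values
in the compact form of $G$. The irreducible part of the compact moduli space is totally
real of full dimension in ${\cal M}$. So the functions of Proposition 6 are independent on
a dense open subset of it, and they give a real integrable system.

\head{Remark 3.} Consider any deformation of $\C[{\cal M}]$ without $(q-1)$-torsion in
which Wilson links obey (\ref{skein}). By Propositions 3, 4 and 6, the quantum
Hamiltonians generate a commutative subalgebra of it with $\frac12(e\dim G+br)$
algebraically independent elements.

\head{Remark 4.} For $Sp(4)$ we have $d=2$, and the missing Hamiltonians can be taken to
be $H_{41}$ and $H_{43}$.

\section{Relations to Gaudin models and \\ tensor product multiplicities}

Let ${\cal U}=U(\g)\otimes U(\g)$, with the PBW filtration ${\cal U}_k$ and
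${\rm gr}\,{\cal U}=\C[\g\times\g]$. Put ${\cal Z}=\C[p_{jl}]$. We need two facts about
the two-site Gaudin algebra ${\cal G}\subset{\cal U}^{\g}$ \cite{FFR}.

\smallskip\noindent
(G1) {\it ${\cal G}$ is commutative and ${\rm gr}\,{\cal G}={\cal Z}$} (see \cite{Ry2},
Section 2).

\smallskip\noindent
(G2) {\it For all dominant integral weights $\mu,\mu',\mu''$, the algebra ${\cal G}$ is
diagonalizable on ${\rm Hom}_\g(V_{\mu''},V_\mu\otimes V_{\mu'})$, with one-dimensional
joint eigenspaces} (\cite{Ry2}, Section 3).

\smallskip
We first show that ${\cal G}$ is determined by one quartic element. The method is
Poincar\'e's non-resonance argument. A related statement for shift of argument subalgebras
is due to Rybnikov \cite{Ry1}.

\head{Proposition 7.} {\it Let $\zeta\in{\cal U}^\g$ have the principal symbol
$\tr X^3Y$. Then the centralizer of $\zeta$ in ${\cal U}^\g$ is ${\cal G}$.}

\head{Proof.} By classical invariant theory, $\C[\g\times\g]^\g$ is generated by traces of
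words and, for $so_{2r}$, by polarized Pfaffians. Traces of words of length 1 or 3 in
$X,Y$ vanish. So all invariants of degree at most 3 lie in ${\cal Z}$, and (G1) gives
$\zeta\in{\cal G}$. By induction on the filtration degree, it is now enough to prove that
the Poisson centralizer $C$ of $\tr X^3Y$ in $\C[\g\times\g]^\g$ equals ${\cal Z}$. By
(G1), $C\supset{\cal Z}$.

The Hamiltonian flow of $\tr X^3Y$ is
$$
\dot X=[\Theta,X]\;,\qquad \dot Y=[X^3,Y]\;,\qquad \Theta=X^2Y+XYX+YX^2\in\g\;.
$$
Modulo simultaneous conjugations it is $\dot X=0$, $\dot Y=[Y,\Theta]$. Restrict invariant
functions to $X$ in the diagonal Cartan subalgebra $\mathfrak h$. This restriction is
injective. Write $Y=Y_{\mathfrak h}+\sum Y_\alpha e_\alpha$, and let $x_i$ and $\eta_i$ be
the standard coordinates of $X$ and $Y_{\mathfrak h}$. Then
$\Theta=3X^2Y_{\mathfrak h}+\sum c_\alpha Y_\alpha e_\alpha$, where $c_{-\alpha}=c_\alpha$
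and
$$
c_\alpha=x_i^2\mp x_ix_j+x_j^2\quad(\alpha=\varepsilon_i\pm\varepsilon_j)\;,\qquad
c_\alpha=x_i^2\quad(\alpha=\varepsilon_i\mbox{ or }2\varepsilon_i)\;.
$$
The term $3X^2Y_{\mathfrak h}\in\mathfrak h$ acts trivially on invariants. Grade
polynomials by their degree in the $Y_\alpha$. The remaining vector field is
$$
\sum_\alpha c_\alpha\,\alpha(Y_{\mathfrak h})\,Y_\alpha\frac{\partial}{\partial Y_\alpha}
\;+\;\mbox{terms raising the degree}\;.
$$
The polynomials $c_\alpha\alpha(Y_{\mathfrak h})$, $\alpha>0$, are linearly independent.
To see this, consider first the monomials $x_ix_j\eta_i$, $x_ix_j\eta_j$ and then
$x_i^2\eta_i$. So the lowest component of any $f\in C$ is a polynomial in the $3r+d$
variables $x_i$, $\eta_i$, $Y_\alpha Y_{-\alpha}$. Passing to lowest components preserves
dimensions of subspaces. Hence the elements of $C$ of total degree at most $n$ form a space
of dimension $O(n^{3r+d})$, and $C$ is algebraic over ${\cal Z}$.

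Non-regular elements have codimension 3 in $\g$. By $(*)$, the $dp_{jl}$ are therefore
independent outside a subset of codimension at least 2. Homogeneous polynomials with this
property generate an algebraically closed subalgebra of the polynomial ring (\cite{PPY},
Theorem 1.1). Thus $C={\cal Z}$. \done

\medskip
Colour the two poles by finite-dimensional modules $M,M'$ of the quantum group, and colour
all strands by the vector representation $V$. For $sp_N$ we regard $V$ as odd and invert
the usual parameter of the quantum group. Then (\ref{skein}) holds with
$\nu=q^{1-\epsilon N}$, and $Sk(\Pi)$ acts on $M\otimes M'$ by $U_q(\g)$-endomorphisms
\cite{RT}.

\head{Proposition 8.} {\it Let $\mu,\mu',\mu''$ be dominant integral weights, spinor
weights included. There is a polynomial in the quantum Hamiltonians, with complex
coefficients, which has pairwise distinct eigenvalues on
$$
{\rm Hom}_{U_q(\g)}(V_{\mu''},V_\mu\otimes V_{\mu'})
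$$
for all but finitely many $q$. The only possible exception is $\g=so_{2r}$ with
$\mu_r=\mu'_r=\mu''_r=0$, where the statement holds with multiplicities at most two.}

\head{Proof.} {\it Step 1: symbols.} Put $q=e^{\epsilon h/4}$, and let
$\Omega\in\g\otimes\g$ be dual to the trace form. By Drinfeld's theorem \cite{Dr}, over
$\C[[h]]$ our braided category is equivalent to that of $\g$-modules with braiding
$Pe^{h\Omega/2}$ and associator $\Phi(h\Omega_{12},h\Omega_{23})$. Here $P$ is the graded
permutation and $\Phi$ is the exponential of a Lie series without linear terms. Cups and
caps become scalar multiples of the classical ones, with scalars which we may take in
$1+h\C[[h]]$.

Consider the ring ${\cal R}$ of series $\sum h^kz_k$ with $z_k\in{\cal U}_k$, and the
homomorphism
$$
s:{\cal R}\to\C[[\g\times\g]]\;,\qquad
s\Big(\sum h^kz_k\Big)=\sum\,(z_k\bmod{\cal U}_{k-1})\;.
$$
Note that $s(h)=0$.

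In the diagram of a quantum Hamiltonian, $M$ and $M'$ are the extreme tensor factors.
Therefore the operator is built from cups, caps, permutations of copies of $V$, and power
series in $h\Omega_{MV}$, $h\Omega_{VV}$, $h\Omega_{VM'}$. The element $\Omega_{MM'}$
never occurs. So each Hamiltonian is given by an element of ${\cal R}$ independent of $M$
and $M'$. It is $\g$-invariant, and $O(N)$-invariant if $\g=so_N$. Let
${\cal B}\subset{\cal R}$ be the $\C[[h]]$-algebra generated by these elements.
Finite-dimensional modules separate the elements of ${\cal U}$, so ${\cal B}$ is
commutative by Proposition 3.

Under $s$, the elements $h\Omega_{MV}$, $h\Omega_{VV}$, $h\Omega_{VM'}$ become $X$, $0$,
$Y$. An associator becomes trivial unless it moves copies of $V$ between $M$ and $M'$. In
that case it acts on each of them by $\Phi(X,Y)^{\pm1}$. Thus $s$ takes a Hamiltonian to
its classical limit at
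$$
A=e^X\;,\qquad B=\Phi(X,Y)^{-1}e^Y\Phi(X,Y)\;.
$$
By Proposition 4 and (\ref{lead}), there are $b_{kl}\in{\cal B}$ with
$s(b_{kl})=\tau_{kl}+$ terms of higher degree.

\smallskip
{\it Step 2: the limit algebra.} Let ${\cal B}_0$ consist of all $z\in{\cal U}$ such that
${\cal B}$ contains an element $h^jz+O(h^{j+1})$ for some $j$. It is a commutative
algebra. Call a homogeneous polynomial $f$ of degree $k$ {\it attained} if ${\cal B}$
contains an element $h^kz+O(h^{k+1})$ with $f=z\bmod{\cal U}_{k-1}$. Attained polynomials
span a graded algebra, and they are symbols of elements of ${\cal B}_0$.

We claim that $\tau_{kl}$ is attained, provided that all principal symbols of degree at
most $k-2$ of elements of ${\cal B}_0$ are attained. Indeed, suppose that the first
non-zero term of $b=b_{kl}$ is $h^jz$ with $j<k$. As $s(b)$ has no term of degree $j$, the
principal symbol of $z$ has some degree $i\le j-1\le k-2$. Let $b'\in{\cal B}$ attain it.
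Replacing $b$ by $b-h^{j-i}b'$ does not change $s(b)$, and it either lowers $i$ or raises
$j$. After finitely many steps $b=O(h^k)$, which proves the claim.

There are no linear invariants, and the $\tau_{2l}$ span the quadratic ones. So the claim
shows that the $\tau_{2l}$, and then the $\tau_{4l}$, are attained. In particular,
${\cal B}_0$ contains an element $\zeta$ with symbol $\frac14\tau_{41}=\tr X^3Y$. By
Proposition 7,
$$
{\cal B}_0\subset{\cal G}\;.
$$
Hence all symbols of elements of ${\cal B}_0$ lie in ${\cal Z}$. For $so_{2r}$ they are
also $O(N)$-invariant, so they are even in the Pfaffian coefficients $p_{rl}$, which have
degree $r$. In every case a symbol of degree less than $2r$ is thus a polynomial in the
$\tau_{kl}$. By the claim and induction, $\tau_{kl}$ is attained for all even $k\le2r$. In
types $B$ and $C$ this gives ${\cal B}_0={\cal G}$.

\smallskip
{\it Step 3: type $D$.} Call an element of ${\cal U}^\g$ even or odd according to the
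action of $O(N)/SO(N)$. Since $\zeta$ is even, its centralizer ${\cal G}$ is stable under
this action. So $p_{rl}$ has an odd lift $\hat p_l\in{\cal G}\cap{\cal U}_r$. There are no
odd invariants of degree less than $r$, so odd lifts to ${\cal U}_r^\g$ are unique. Put
$\hat p(z)=\sum\hat p_lz^l$. The algebra ${\cal G}$ is generated by ${\cal B}_0$ and the
$\hat p_l$.

By Step 2, ${\cal B}_0$ contains all even elements of ${\cal G}\cap{\cal U}_{2r-1}$. The
coefficients of $p_r(X+zY)^2$ are polynomials in the $\tau_{kl}$ with $k\le2r$, so they
are attained. It follows that the coefficients of $\hat p(z)^2$ lie in ${\cal B}_0$. A
character of ${\cal G}$ is therefore determined by its restriction to ${\cal B}_0$ up to
the sign of $\hat p(z)$.

By uniqueness, $\hat p_0$, $\hat p_r$ and $\hat p(1)$ are the Pfaffian Casimir elements of
the first, the second and the diagonal copy of $U(\g)$. On $V_\mu$ this Casimir acts by a
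non-zero multiple of $\prod_i(\mu_i+r-i)$, which vanishes only if $\mu_r=0$. So the sign
is fixed on the multiplicity space unless $\mu_r=\mu_r'=\mu''_r=0$.

\smallskip
{\it Step 4: conclusion.} By (G2) and Steps 2 and 3, some $z\in{\cal B}_0$ has distinct
eigenvalues on the classical multiplicity space, or eigenvalues of multiplicity at most
two in the exceptional case. Take $b=h^jz+O(h^{j+1})\in{\cal B}$. The characteristic
polynomial of $h^{-j}b$ reduces to that of $z$, so $b$ has the same property over an
algebraic closure of $\C((h))$.

The element $b$ is a linear combination of finitely many monomials in the Hamiltonians.
The property is Zariski open in the coefficients, so it holds for some complex linear
combination of these monomials. The matrix entries of this combination are rational
functions of a fixed root of $q$. The property therefore persists for all but finitely
many values of $q$. \done

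\head{Remark 5.} The finite set of excluded values of $q$ depends on the weights, and we
have not determined it. Likewise, for $b>0$ Proposition 6 concerns generic boundary
conjugacy classes. Completeness on special symplectic leaves is not claimed.

\end{document}
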